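\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Gauss composition of infinite friezes and the friezes of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive integral friezes of the cluster algebras of types $\tE_6$, $\tE_7$ and $\tE_8$, which completes the classification in the simply laced affine types. Up to cluster automorphisms, each of these three types has exactly one frieze without an entry $1$, and all other friezes come from smaller Dynkin and affine types. The proof rests on a composition law that holds for every weighted projective line with three weights: a frieze is the same as three periodic infinite friezes together with a Bhargava cube composing their binary quadratic forms.
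\end{abstract}

\maketitle

\section*{Introduction}
{\let\thefootnote\relax\footnotetext{\emph{Key words and phrases:} Infinite frieze, affine cluster algebra, Gauss composition, Bhargava cube, weighted projective line.}}

Conway and Coxeter \cite{CC} showed that finite frieze patterns of positive integers correspond to triangulated polygons. Since \cite{CaCh,ARS}, a \emph{frieze} of a cluster algebra has meant an evaluation at which all cluster variables are positive integers. In this language their theorem says that every frieze of type $A$ is obtained by setting some cluster equal to $1$. A basic problem is to find the corresponding statement in other types.

For Dynkin quivers the answer is known through the work of Fontaine and Plamondon \cite{FP}, Cuntz and Plamondon \cite[Appendix]{BFGST}, and Zhang \cite{Zh}, whose treatment of $E_7$ and $E_8$ uses a computer search. Gunawan and Muller \cite{GM} observed that everything reduces to the friezes in which no cluster variable has value $1$. We call these \emph{$1$-free}. There is one family of them in type $D$, and there are four in type $E_8$. Among the affine types, $\widetilde A$ was settled by Gunawan and Schiffler \cite{GS} and $\widetilde D$ by Felikson and Tumarkin \cite{FT}. Both proofs use surfaces, and there is no such model for $\tE_6$, $\tE_7$ and $\tE_8$.

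Affine types are closely tied to the periodic infinite friezes introduced by Tschabold \cite{Ts} and described by triangulations in \cite{BPT}. An affine frieze contains up to three of them, one for each exceptional tube. They have the same growth coefficient, by \cite{BFPT,BBGTY} in types $\widetilde A$, $\widetilde D$ and by \cite{BFPTY,PS} in general. This leaves the question of which triples occur.

In this article we answer that question and use the answer to classify the friezes of type $\tE$. A periodic infinite frieze with growth coefficient $s$ carries a binary quadratic form of discriminant $s^2-4$. We prove that the friezes of a weighted projective line with three weights correspond to triples of infinite friezes together with a cube of positive integers that composes their forms (Theorem~\ref{thmcomposition}). For primitive forms, a triple therefore occurs exactly when one relation holds in the narrow class group, and it then determines the frieze up to translation (Corollary~\ref{corgauss}). This covers all simply laced affine types, the elliptic types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, and infinitely many wild types. Our main theorem is that each of $\tE_6$, $\tE_7$, $\tE_8$ has exactly one $1$-free frieze up to cluster automorphisms (Theorem~\ref{thmmain}). Their growth coefficients are $18$, $34$ and $34$. Together with the results quoted above, this gives a Conway--Coxeter theorem for every simply laced affine type (Corollary~\ref{corall}).

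Several ingredients come from earlier work. The quivers we use and their translations were studied by Greenberg and Kaufman \cite{GK}. The expression \eqref{eqgrowth} for the growth coefficient appears for affine types in \cite{BFPTY}. The passage from periodic continued fractions to quadratic forms is classical \cite{Za}, and composition by cubes is due to Bhargava \cite{Bh}. Karpenkov, Short, van Son and Zabolotskii \cite{KSSZ} used his cubes to generate three-dimensional integer tilings, and our array $f$ below is of this kind.

Section~\ref{seccubes} attaches forms and cubes to infinite friezes, and Section~\ref{seccomposition} proves the composition law. In Section~\ref{secsporadic} we turn to type $\tE$ and construct the three $1$-free friezes. To show that there are no others, we look at the quiddity sequence of a tube of rank three. Small entries are treated by lattice arguments in Section~\ref{secsmall}, and large entries by a convexity argument in Section~\ref{seclarge}. No computer search is involved. Section~\ref{secclassification} gives the classification.

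\section{Infinite friezes and cubes}\label{seccubes}

Let $(a_i)_{i\in\Z}$ be a real sequence of period $p\ge1$. The period need not be minimal, and both $p$ and the indexing are part of the data. Define $v_i\in\R^2$ by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i-1}+v_{i+1}=a_iv_i$. Then $m_{ij}=\det(v_{i-1},v_{j+1})$ is the \emph{continuant} of $a_i,\dots,a_j$, that is, the tridiagonal determinant with this diagonal and with $1$'s next to it. If $m_{ij}>0$ for all $j\ge i$, we call $\F=(m_{ij})$ a \emph{real infinite frieze} with \emph{quiddity row} $(a_i)$. For integral $a_i$ these are the periodic infinite friezes of \cite{Ts}.

\begin{defin}
Let $M\in\mathrm{SL}_2(\R)$ be given by $Mv_i=v_{i+p}$. The \emph{growth coefficient} of $\F$ is $s=\operatorname{tr}M=m_{1,p}-m_{2,p-1}$. The \emph{form} of $\F$ is $\Phi(v)=\det(v,Mv)$, so that
$$\Phi(x,y)=m_{1,p-1}\,x^2+(m_{1,p}+m_{2,p-1})\,xy+m_{2,p}\,y^2 .$$
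Its discriminant is $D=s^2-4$.
\end{defin}

The arithmetic friezes of \cite{Ts} have $s=2$. From now on $s>2$, and $\eps=(s+\sqrt D)/2$.

\begin{lem}\label{lemforms}
Given positive numbers $t_2,\dots,t_p$, exactly one real infinite frieze of period $p$ has growth coefficient $s$ and $\det(v_0,v_l)=t_l$ for $2\le l\le p$. For this frieze there are linear forms $\alpha,\alpha'$ with $\alpha M=\eps\alpha$, $\alpha'M=\eps^{-1}\alpha'$ and $\alpha(v_0)=\alpha'(v_0)=1$. They are positive on all $v_i$, the ratio $\alpha(v_i)/\alpha'(v_i)$ increases from $0$ to $\infty$, and with $w=\det(v_0,v_p)$ we have
\begin{equation}\label{eqdet}
\det(v,v')=\frac{w}{\sqrt D}\bigl(\alpha'(v)\alpha(v')-\alpha(v)\alpha'(v')\bigr),\qquad \Phi=w\,\alpha\alpha'.
\end{equation}
\end{lem}

\begin{proof}
Put $t_0=0$ and $t_1=1$. The conditions amount to $a_lt_l=t_{l-1}+t_{l+1}$ for $1\le l<p$ and $s=a_pt_p-t_{p-1}-\det(v_1,v_p)$. They determine one periodic sequence. As $w\ne0$, the vector $v_0$ is not an eigenvector of $M$, so $\alpha$ and $\alpha'$ exist. The first identity in \eqref{eqdet} holds on the basis $v_0,v_p$, and it implies the second.

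The vectors $v_1,\dots,v_p$ lie in the upper half plane and turn counterclockwise. Hence they lie in the cone spanned by $v_0$ and $v_p$, where $\alpha$ and $\alpha'$ are positive. Applying powers of $M$ gives positivity on all $v_i$. Now $\det(v_i,v_{i+1})=1$ and \eqref{eqdet} show that the ratio increases, and then that $\det(v_i,v_j)>0$ for $i<j$.
\end{proof}

A \emph{cube} is a trilinear form $C$ on $\R^2\times\R^2\times\R^2$. Its \emph{entries} are its eight values on the standard bases. Its \emph{determinant forms} are the quadratic forms $\det C(v,\cdot,\cdot)$, $\det C(\cdot,v,\cdot)$ and $\det C(\cdot,\cdot,v)$.

\begin{defin}
A \emph{composition} of periods $(p_1,p_2,p_3)$ consists of real infinite friezes $\F_1,\F_2,\F_3$ of these periods with a common growth coefficient $s>2$, and a cube with positive entries whose determinant forms are the forms $\Phi_1,\Phi_2,\Phi_3$ of the friezes. It is \emph{integral} if the quiddity rows and the entries of the cube are integers.
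\end{defin}

We write $a_i^\nu$, $v_i^\nu$, $M_\nu$, $\alpha_\nu$, $\alpha_\nu'$, $w_\nu$ for the data of $\F_\nu$.

\begin{lem}\label{lemcube}
Let $\F_1,\F_2,\F_3$ have growth coefficient $s$. The cubes with determinant forms $\Phi_1,\Phi_2,\Phi_3$ are exactly the cubes
$$C=u\,\alpha_1\otimes\alpha_2\otimes\alpha_3+u'\,\alpha_1'\otimes\alpha_2'\otimes\alpha_3'\qquad\text{with}\quad Duu'=w_1w_2w_3 .$$
In particular, either $C$ or $-C$ has positive entries.
\end{lem}

\begin{proof}
Let $C$ have these determinant forms, and write $C=\alpha_1\otimes G+\alpha_1'\otimes G'$. From $\Phi_1=w_1\alpha_1\alpha_1'$ we get $\det G=\det G'=0\ne\det(G+G')$. So $G=\beta_2\otimes\beta_3$ and $G'=\beta_2'\otimes\beta_3'$, where $\beta_\nu,\beta_\nu'$ are independent linear forms. For $\nu=2,3$ the $\nu$-th determinant form is a multiple of $\beta_\nu\beta_\nu'$. Up to scalars, $(\beta_\nu,\beta_\nu')$ is therefore $(\alpha_\nu,\alpha_\nu')$ or $(\alpha_\nu',\alpha_\nu)$. Put $\sigma_\nu=1$ or $-1$ accordingly, put $\sigma_1=1$, and collect the scalars into $u$ and $u'$. By \eqref{eqdet}, the $\nu$-th determinant form of any cube of this shape is
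$$\sigma_1\sigma_2\sigma_3\,\sigma_\nu\,\frac{Duu'}{w_1w_2w_3}\,\Phi_\nu .$$
All three factors equal $1$ if and only if $\sigma_2=\sigma_3=1$ and $Duu'=w_1w_2w_3$.
\end{proof}

Let $L$ be the abelian group generated by $e_1,e_2,e_3$ subject to $p_1e_1=p_2e_2=p_3e_3=:\delta$. For a composition and $n=ie_1+je_2+ke_3$ put
$$f(n)=C(v_i^1,v_j^2,v_k^3)=U(n)+U'(n),$$
where $U$ and $U'$ come from the two summands in Lemma~\ref{lemcube}. These are well defined positive functions on $L$, with $U(n+\delta)=\eps U(n)$ and $U'(n+\delta)=\eps^{-1}U'(n)$. The definition of the determinant forms gives
\begin{equation}\label{eqminor}
f(n)f(n+le_1+me_2)-f(n+le_1)f(n+me_2)=\det(v^1_i,v^1_{i+l})\det(v^2_j,v^2_{j+m})\,\Phi_3(v^3_k),
\end{equation}
and likewise with the three directions permuted.

The values $x_0=f(0)=u+u'$ and $x_1=f(\delta)=\eps u+\eps^{-1}u'$ satisfy $sx_0x_1-x_0^2-x_1^2=Duu'$. So, for given $\F_1,\F_2,\F_3$, compositions correspond bijectively to positive solutions of
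\begin{equation}\label{eqgrowth}
x_0^2+x_1^2+w_1w_2w_3=s\,x_0x_1 .
\end{equation}

\begin{rem}\label{remsymmetry}
Shifting the quiddity rows gives a composition with array $n\mapsto f(n+n_0)$, for any $n_0\in L$. Reversing all three rows gives one with array $n\mapsto f(-n)$. We call these operations \emph{translation} and \emph{reflection}.
\end{rem}

\section{The composition law}\label{seccomposition}

All cluster algebras are without coefficients, unless we freeze vertices. A \emph{positive point} assigns positive real values to one cluster, and thereby to all cluster variables. It is a \emph{frieze} if all these values are integers.

\subsection{Three polygons}

Fix a composition and a base point $n=n_1e_1+n_2e_2+n_3e_3$. Let $\Pi_\nu$ be a polygon with ordered vertices $\infty,0,1,\dots,p_\nu$. Label the segment $\infty l$ by $f(n+le_\nu)$, and the segment $lm$ with $l<m$ by $\det(v^\nu_{n_\nu+l},v^\nu_{n_\nu+m})$. We identify the three sides $\infty0$, labeled $x_0=f(n)$, and also the three sides $\infty p_\nu$, labeled $x_1=f(n+\delta)$. All other sides have label $1$.

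Triangulate each polygon and form a quiver whose vertices are $x_0$, $x_1$ and the diagonals. Each triangle with vertices $A,B,C$, in this order, contributes those of the arrows $AB\to AC\to BC\to AB$ that join vertices of the quiver. Add one arrow $x_1\to x_0$ and cancel $2$-cycles.

\begin{defin}
The quiver $\Gamma(p_1,p_2,p_3)$ is the one obtained when all diagonals end at $0$.
\end{defin}

It has a double arrow $x_0\rightrightarrows x_1$ and, for each $p_\nu\ge2$, a path with $p_\nu-1$ vertices whose last vertex $w_\nu$ lies on a triangle $x_1\to w_\nu\to x_0$. The triples $(p,q,1)$, $(2,2,r)$ and $(2,3,r)$, the last with $r=3,4,5$, give the affine types $\widetilde A_{p,q}$, $\widetilde D_{r+2}$ and $\tE_{r+3}$. The triples $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ give the elliptic types $E^{(1,1)}_6$, $E^{(1,1)}_7$, $E^{(1,1)}_8$, see \cite{GK}.

\begin{prop}\label{propseeds}
The labels of $\Gamma(p_1,p_2,p_3)$ at the base point $0$ define a bijection from compositions to positive points. For every base point and all triangulations, the labeled quiver is a seed evaluated at this positive point.
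\end{prop}

\begin{proof}
Positive labels determine $s>2$ by \eqref{eqgrowth}, then the $\F_\nu$ by Lemma~\ref{lemforms}, and then the cube. This gives the bijection.

The labels in $\Pi_\nu$ satisfy the Ptolemy relations, because $f(n+le_\nu)$ is a linear function of $v^\nu_{n_\nu+l}$. All arrows at a diagonal come from its own polygon, so mutation at a diagonal is the usual flip. It remains to pass from $n$ to $n+e_1$, the other directions being symmetric. By translation let $n=0$.

Choose the triangle $(\infty,0,1)$ in $\Pi_1$ and the triangles $(\infty,0,p_\nu)$ in $\Pi_2,\Pi_3$. The arrows at $x_0$ are $x_0\to f(e_1)$, $x_0\to x_1$, and $w_\nu\to x_0$ for those $\nu\in\{2,3\}$ with $p_\nu\ge2$. By \eqref{eqminor},
$$f(0)f(e_1+\delta)=f(e_1)f(\delta)+w_2w_3,$$
so mutation at $x_0$ produces $f(e_1+\delta)$. It reverses the arrows just listed and replaces $x_1\to w_\nu$ by $w_\nu\to f(e_1)$. The result is the labeled quiver at the base point $e_1$ in which the first triangle of $\Pi_1$ has been cut off and a triangle has been attached along the old side $x_1$.
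\end{proof}

In particular, the translations by $L$ are cluster automorphisms.

\subsection{Integrality}

We test integrality one prime at a time, using Muller's method of freezing vertices.

\begin{lem}\label{lemacyclic}
Let $\mathcal R$ be a subring of $\mathbb{Q}$. Fix a positive point, a seed, and a set $I$ of vertices whose complement is acyclic. Suppose that the values on $I$ are units of $\mathcal R$, and that the other variables of the seed and their one-step mutations have values in $\mathcal R$. Then all cluster variables have values in $\mathcal R$.
\end{lem}

\begin{proof}
Freeze and invert the variables in $I$. By the Laurent phenomenon, every cluster variable of the original algebra lies in the upper cluster algebra of the resulting seed. As this seed is acyclic, its upper cluster algebra equals its cluster algebra \cite{Mu}. The latter is generated over the frozen variables and their inverses by the mutable variables of the seed and their one-step mutations \cite[Theorem 1.20]{BFZ}.
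\end{proof}

\begin{thm}\label{thmcomposition}
For all $p_1,p_2,p_3\ge1$, the bijection of Proposition~\ref{propseeds} identifies the friezes of type $\Gamma(p_1,p_2,p_3)$ with the integral compositions of periods $(p_1,p_2,p_3)$.
\end{thm}

\begin{proof}
In a frieze all $f(n)$ are integers, and so are the $a_i^\nu$ with $p_\nu\ge2$, since these are values of cluster variables. If $p_\nu=1$, then $a_i^\nu=s$ is the middle coefficient of $\Phi_\nu$, which is a determinant form of an integral cube.

Conversely, take an integral composition and a prime $\ell$. We show that all cluster variables have values in the localization $\Z_{(\ell)}$.

Suppose first that $\ell\nmid f(n)$ for some $n$. Use the seed $\Gamma(p_1,p_2,p_3)$ at the base point $n$, with $I=\{x_0\}$. The complement is a tree. Flips give integers, and mutation at $x_1$ gives $f(n-\delta)$ by \eqref{eqminor}. So Lemma~\ref{lemacyclic} applies.

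Now suppose that $\ell$ divides all $f(n)$. Then $\ell\mid w_\nu$ by \eqref{eqminor}, so $p_\nu\ge2$. The number $g_\nu=\det(v_1^\nu,v^\nu_{p_\nu})$ is adjacent to $w_\nu$ in $\F_\nu$, so it is coprime to $w_\nu$ and is a unit in $\Z_{(\ell)}$. At the base point $0$, let all diagonals end at the vertex $1$, and put $z_\nu=f(e_\nu)$. Mutation at $x_0$ gives $x'=(z_1z_2z_3+x_1)/x_0$. The new quiver has the arrows $z_\nu\to x'\to x_1$ and, for $p_\nu\ge3$, the arrows $x_1\to g_\nu\to z_\nu$ and a path ending at $g_\nu$. Let $I$ consist of the vertices $g_\nu$. Its complement is a forest, and flips on the paths give integers. So it suffices to prove
\begin{equation}\label{eqranktwo}
z_1f(e_2+e_3)=x'+g_1,\qquad x_1f(e_1+e_2+e_3-\delta)=x'+g_1g_2g_3 .
\end{equation}
Indeed, these identities and their permutations show that $x'$ and the mutations of $z_\nu$ and $x_1$ are integers.

We have $w_\nu v^\nu_1=g_\nu v^\nu_0+v^\nu_{p_\nu}$, hence $w_\nu z_\nu=g_\nu x_0+x_1$. Together with $x_0f(e_2+e_3)=z_2z_3+w_1$ this gives the first identity. For the second, let $W=w_1w_2w_3$ and let $\gamma_1,\gamma_2,\gamma_3$ be the elementary symmetric functions of the $g_\nu$. Then
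\begin{align*}
Wf(e_1+e_2+e_3-\delta)&=\gamma_3f(-\delta)+\gamma_2x_0+\gamma_1x_1+f(2\delta),\\
Wz_1z_2z_3&=\gamma_3x_0^3+\gamma_2x_0^2x_1+\gamma_1x_0x_1^2+x_1^3 .
\end{align*}
Multiply the first line by $x_0x_1$ and subtract the second. Since $x_1f(-\delta)-x_0^2=x_0f(2\delta)-x_1^2=W$, the right side becomes $W(\gamma_3x_0+x_1)$. This proves \eqref{eqranktwo}.
\end{proof}

\begin{cor}\label{corgauss}
Let $\F_1,\F_2,\F_3$ be integral infinite friezes of periods $p_1,p_2,p_3$ with the same growth coefficient $s>2$ and with primitive forms. They come from a frieze of type $\Gamma(p_1,p_2,p_3)$ if and only if
$$[\Phi_1]\,[\Phi_2]\,[\Phi_3]=[-x^2-sxy-y^2]$$
in the narrow class group of discriminant $s^2-4$. This frieze is then unique up to translation by $\Z\delta$.
\end{cor}

\begin{proof}
By \cite[Theorem 1]{Bh}, three primitive forms of the same discriminant belong to an integral cube if and only if the product of their classes is trivial, and the cube is unique up to $\mathrm{SL}_2(\Z)^3$. In the convention of \cite{Bh}, the forms belonging to our cube are $-\Phi_\nu(x,-y)$. Their classes are $J[\Phi_\nu]$, where $J=[-x^2-sxy-y^2]$ satisfies $J^2=1$. By Lemma~\ref{lemcube} we can make the entries positive by a change of sign. This proves the criterion.

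Two cubes with the same forms differ by proper automorphisms of the $\Phi_\nu$. These are the matrices $\pm M_\nu^k$, because $(s,1)$ is the fundamental solution of $t^2-Du^2=4$. Each $M_\nu$ acts as translation by $\delta$.
\end{proof}

\section{Three sporadic friezes}\label{secsporadic}

In Sections~\ref{secsporadic}--\ref{seclarge} we consider friezes with periods $(2,3,r)$, where $r\in\{3,4,5\}$. Put
$$h=e_1-e_2,\qquad \theta=e_3-h=e_1+e_2+e_3-\delta .$$
Then $2h=e_2$, $3h=e_1$ and $6h=\delta$, so $h$ and $e_3$ generate $L$.

\subsection{The remaining cluster variables}

We recall the standard description of all cluster variables in these types. The group $L$ is the Picard group of the weighted projective line with weights $(2,3,r)$, which is derived equivalent to a quiver of type $\tE_{r+3}$. Its indecomposable vector bundles form one Auslander--Reiten component $\Z\tE_{r+3}$. The line bundles lie at the ends of the longest arms, and $\tau\cO(n)=\cO(n-\theta)$, see \cite{GL}. Cluster variables correspond to indecomposable rigid sheaves, seeds correspond to tilting sheaves, and the values on $\Z\tE_{r+3}$ satisfy the mesh relations \cite{BKL,CK}.

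The seed at the base point $0$ whose diagonals all end at $\infty$ is that of the canonical tilting bundle, with summands $\cO(le_\nu)$ for $0\le l\le p_\nu$. After flips, a diagonal $lm$ corresponds to the torsion sheaf $\cO(me_\nu)/\cO((l+1)e_\nu)$. The tilting sheaf mutated in the proof of Proposition~\ref{propseeds} differs from its twist by $e_1$ in exactly one summand, so the mutation is this twist. Thus $f(n)$ is the value of $\cO(n)$, and rigid torsion sheaves give entries of the $\F_\nu$.

Call the three rows at the ends of the arms of $\Z\tE_{r+3}$ \emph{leaf rows}. The mesh relations say the following. Every entry on an arm is a continuant of consecutive terms of its leaf row. Each entry $m$ of the central row is the continuant of a \emph{window} in each of the three leaf rows. The windows have lengths $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ for $r=3,4,5$, and those of the next central entry $m'$ are shifted by one. Finally,
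\begin{equation}\label{eqmesh}
mm'=1+xyz,
\end{equation}
where $x,y,z$ are the continuants of the three overlaps, in the order just given. The leaf rows with the longest windows are the \emph{$\theta$-orbits} $(f(n+j\theta))_{j\in\Z}$.

If all terms are at least $2$, then deleting an end term decreases a continuant by at least $1$, with equality only if all terms are $2$. The continuant of $k$ terms equal to $2$ is $k+1$.

\begin{lem}\label{lemtwos}
a) In a $1$-free frieze, no $\theta$-orbit contains five consecutive $2$'s.

b) Suppose that all $f(n)$ and all $a_i^\nu$ are at least $2$, and that no $\theta$-orbit contains six consecutive $2$'s. Then the frieze is $1$-free.
\end{lem}

\begin{proof}
a) Assume that there are five consecutive $2$'s. For $r=3$ we find $m=m'=4$ and $xyz\ge27$. For $r=4$ we find $m=m'=5$ and $xyz\ge32$. Both contradict \eqref{eqmesh}.

For $r=5$ take the five terms as an overlap, so that $z=6$ and $m\equiv m'\equiv1\pmod 6$. Let $u,x,u'$ and $t_0,t_1,t_2,t_3$ be the relevant terms of the other two leaf rows. Then
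$$y=t_1t_2-1,\qquad m=ux-1=t_0y-t_2,\qquad m'=u'x-1=t_3y-t_1,$$
and \eqref{eqmesh} becomes $uu'x-u-u'=6y$. From $y<m,m'$ and \eqref{eqmesh} we get $m,m'<6x$, so $u,u'\le6$. As $ux\equiv u'x\equiv2\pmod6$, we have $u,u'\in\{2,4,5\}$ and $u\equiv u'\pmod 3$. The pair $\{2,5\}$ would make $6y$ odd. Hence $u=u'$ and $m=m'=1+6y/u$. Now $t_1\equiv t_2\pmod y$, and both are less than $y$, so $t_1=t_2$ and
$$t_0=\frac6u+\frac1{t_1-1}.$$
This forces $(u,t_1,m)=(2,2,10)$ or $(4,3,13)$. In neither case does $u$ divide $m+1$.

b) It suffices to show that no leaf row contains $1$. For $r=3$ this is assumed. Let $r=5$, and suppose that $1$ is the middle term of the window of length $3$ of some central entry $m$. Let $\bar x,\bar y,\bar z$ be the continuants of the overlaps with the preceding windows. Then $x\bar x=y\bar y=m+1$. Since $m'>z$, equation \eqref{eqmesh} gives $xy>m$, and in the same way $\bar x\bar y>m$. So $xy=m+1$, and \eqref{eqmesh} gives $z\equiv-1\pmod m$. Hence $z=m-1$, and the window of length $6$ consists of $2$'s, a contradiction. Finally, for $r=4,5$ we now know that $y<m$ and $z<m'$, so \eqref{eqmesh} excludes $x=1$.
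\end{proof}

\subsection{Rows}

Put $y^k_l=f(lh+ke_3)$, so that $y_l^{k+r}=y^k_{l+6}$. We call $y^k=(y_l^k)_{l\in\Z}$ the $k$-th \emph{row}. With $a_l=a^1_l$, $b_l=a^2_{-l}$ and $c_k=a^3_k$ we have
\begin{equation}\label{eqrec}
y^k_{l-3}+y^k_{l+3}=a_ly^k_l,\qquad y^k_{l-2}+y^k_{l+2}=b_ly^k_l,\qquad y^{k-1}+y^{k+1}=c_ky^k .
\end{equation}
The minor $\br{l,l'}=y_l^ky_{l'}^{k+1}-y_{l'}^ky_l^{k+1}$ does not depend on $k$. By \eqref{eqminor} we have $\br{l-1,l+1}=a_l$ and $\br{l,l+3}=b_{l-1}b_{l+1}-1$. By \eqref{eqrec},
$$a_{l+1}\br{l,l+1}=\br{l,l+4}-\br{l-2,l}=a_{l+1}(b_{l+2}-1).$$
So the $3$-periodic sequences $P_l=\br{l,l+1}$ and $K_l=\br{l,l+3}$ satisfy
$$b_l=P_{l+1}+1,\qquad K_l=P_{l-1}P_l+P_{l-1}+P_l .$$
Put $N=s+2$. Computing $s$ from $\F_1$ and from $\F_2$ gives
\begin{equation}\label{eqN}
N=a_0a_1=K_lP_{l+1}+P_{l-1}P_l,\qquad\text{hence}\qquad K_lK_{l+1}=(P_l+1)N+P_l^2 .
\end{equation}
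Every linear combination $y$ of rows satisfies the Pl\"ucker relations
\begin{gather}
a_ly_l=P_ly_{l-1}+P_{l-1}y_{l+1},\label{eqthree}\\
K_ly_{l+1}=a_ly_l+P_ly_{l+3},\qquad K_{l+1}y_l=a_{l+1}y_{l+1}+P_ly_{l-2}.\label{eqfour}
\end{gather}

\begin{table}[ht]
\small
\setlength{\arraycolsep}{3.5pt}
$$
\begin{array}{c|c|c|c}
&\tE_6&\tE_7&\tE_8\\ \hline
s&18&34&34\\
(a_0,a_1)&(5,4)&(6,6)&(9,4)\\
(b_0,b_1,b_2)&(3,3,3)&(5,3,3)&(5,3,3)\\
(c_0,\dots,c_{r-1})&(3,3,3)&(2,4,2,4)&(3,3,2,2,3)\\ \hline
\begin{array}{c}y^k_l\\[2pt] 0\le k\le r\\ -3\le l\le3\end{array}&
\begin{array}{rrrrrrr}
18&10&7&4&3&2&2\\ 7&4&3&2&2&2&3\\ 3&2&2&2&3&4&7\\ 2&2&3&4&7&10&18
\end{array}&
\begin{array}{rrrrrrr}
34&27&13&6&5&3&2\\ 10&8&4&2&2&2&2\\ 6&5&3&2&3&5&6\\ 2&2&2&2&4&8&10\\ 2&3&5&6&13&27&34
\end{array}&
\begin{array}{rrrrrrr}
34&18&13&4&5&2&2\\ 15&8&6&2&3&2&3\\ 11&6&5&2&4&4&7\\ 7&4&4&2&5&6&11\\ 3&2&3&2&6&8&15\\ 2&2&5&4&13&18&34
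\end{array}
\end{array}
$$
\caption{The sporadic friezes.}\label{tabsporadic}
\end{table}

\begin{ex}\label{exsporadic}
In each column of Table~\ref{tabsporadic}, the three quiddity sequences have growth coefficient $s$. At the base point $-3h$ the product $w_1w_2w_3$ is $5\cdot8\cdot8$, $6\cdot8\cdot24$ and $9\cdot8\cdot16$ respectively, which equals $s^2-4$. So $(x_0,x_1)=(s,2)$ solves \eqref{eqgrowth} and defines a composition with $y^0_{-3}=y^r_3=s$ and $y^0_3=y^r_{-3}=2$. These corner values determine the displayed entries by \eqref{eqthree} and \eqref{eqrec}.

By \eqref{eqrec} all $f(n)$ are integers, so Theorem~\ref{thmcomposition} gives three friezes, which we call \emph{sporadic}. Each sequence $k\mapsto y^k_l$ is convex, and the table shows that its minimum is at least $2$. Each $\theta$-orbit runs through all residues of $l$ modulo $6$ in any six consecutive terms, and for $\tE_8$ the value $2$ does not occur when $l\equiv\pm1$. For $\tE_6$ and $\tE_7$, five consecutive $2$'s are excluded by \eqref{eqmesh}: if $m=m'=4$, respectively $5$, all windows of greatest length consist of $2$'s, which gives $15=27$, respectively $24=16x$. Thus all three friezes are $1$-free by Lemma~\ref{lemtwos}~b).

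Each has a seed whose quiver is the affine diagram with all arrows pointing towards the branch vertex. Listing the value at the branch vertex and then the three arms, these seeds are
$$(4\mid 3,2\mid3,2\mid3,2),\qquad(9\mid5\mid4,3,2\mid4,3,2),\qquad(71\mid8\mid15,4\mid42,13,10,7,4).$$
\end{ex}

\section{Small quiddity entries}\label{secsmall}

In this section and the next we fix a $1$-free frieze. We use only that all $f(n)$, $a_l$, $b_l$, $c_k$ are at least $2$ and that no $\theta$-orbit contains five consecutive $2$'s. These properties are preserved by translation and reflection.

Let $Y$ be the lattice generated by the rows. Any two consecutive rows form a basis, and for $l<l'$ the map $y\mapsto(y_l,y_{l'})$ identifies $Y$ with a subgroup of index $\br{l,l'}$ in $\Z^2$. Let $d_l$ be the positive generator of $\{y_l:y\in Y\}$. Then
$$d_ld_{l'}\ \text{ divides }\ \br{l,l'}.$$

Call $y\in Y$ \emph{positive} if all its terms are positive. We can write $y_l=\lambda U(lh)+\lambda'U'(lh)$, and $\lambda\lambda'\ne0$ for $y\neq0$ because $\eps$ is irrational. So $y$ is positive if and only if $\lambda,\lambda'>0$. By \eqref{eqrec}, for any fixed $l$ this is equivalent to
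\begin{equation}\label{eqpositive}
|y_{l+3}-y_{l-3}|<E\,a_ly_l,\qquad\text{where}\quad E=\frac{\eps-1}{\eps+1}=\frac{\sqrt D}{N}.
\end{equation}
By Lemma~\ref{lemforms}, the ratio $\lambda/\lambda'$ of the $k$-th row increases from $0$ to $\infty$. Hence \emph{every positive element of $Y$ is a non-negative integral combination of two consecutive rows}. In particular it has no term equal to $1$.

\begin{lem}\label{lemlattice}
a) If $d_l=1$, then $a_{l+1}>P_{l+1}$ and $a_l<K_l$.

b) If some $y\in Y$ has $y_l=1$ and $y_j=t>0$, where $j=l\pm1$, then $ta_j\ge K_j$.

c) All $P_l$ are at least $2$. If $P_l=p\in\{2,3\}$, then $\{d_l,d_{l+1}\}=\{1,p\}$, and the index $j\in\{l,l+1\}$ with $d_j=p$ satisfies $pa_j\ge K_j$.
\end{lem}

\begin{proof}
No $y\in Y$ has $y_l=1$ and $1\le y_{l+2}\le P_{l+1}$. Otherwise $y_{l-2}=b_l-y_{l+2}\ge1$, and \eqref{eqrec} shows first that all $y_{l+2i}\ge1$ and then that $y$ is positive.

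a) On the elements with $y_l=1$, the term $y_{l+2}$ runs through a residue class modulo $a_{l+1}$. So $a_{l+1}>P_{l+1}$. By \eqref{eqN}, $a_la_{l+1}<K_l(P_{l+1}+1)$, which gives $a_l<K_l$.

b) By reflection let $j=l+1$. By \eqref{eqthree} and a) we have $P_ly_{l+2}=ta_{l+1}-P_{l+1}>0$. Hence $y_{l+2}\ge P_{l+1}+1$, which is the claim.

c) By a) and b), the image of $Y$ under $(y_l,y_{l+1})$ does not contain $(1,1)$. So $P_l\ge2$. For $p=2$ the image must be $2\Z\times\Z$ or $\Z\times2\Z$. For $p=3$, apart from $3\Z\times\Z$ and $\Z\times3\Z$, it could only be the subgroup containing $(1,2)$ and $(2,1)$. Then b) would give $4N\ge K_lK_{l+1}=4N+9$. The last assertion is b) with $t=p$.
\end{proof}

\begin{lem}\label{lemflat}
Let $n_l$ be the number of rows with $y_l=d_l$. Then
$$n_l\ge\left\lfloor\frac{d_l^2(N-3)}{a_{l+1}K_l}\right\rfloor\qquad\text{and}\qquad\sum_{l=0}^5\max(n_l-1,0)\le r\le5 .$$
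\end{lem}

\begin{proof}
A positive element with $y_l=d_l$ is not a sum of several rows, so it is a row. On the elements with $y_l=d_l$, the term $y_{l+3}$ runs through a residue class modulo $K_l/d_l$. By \eqref{eqpositive}, positivity means that it lies in a certain open interval of length $Ea_ld_l=d_l\sqrt D/a_{l+1}$. As $\sqrt D>N-3$, the first inequality follows.

Since $k\mapsto y^k_l$ is convex, these rows are consecutive. They give $n_l-1$ indices $k$ with $y^k_l=y^{k+1}_l$. For a given $k$ this equation holds for at most one $l\in\Z$, because $y_l^{k+1}/y_l^k$ is strictly increasing in $l$. As $y^{k+r}_l=y^k_{l+6}$, the indices $k$ obtained for $0\le l\le5$ are distinct modulo $r$.
\end{proof}

Let $P\le Q\le R$ be the numbers $P_0,P_1,P_2$ in increasing order.

\begin{prop}\label{propsmall}
Either the frieze is a translate of a sporadic frieze, or one of the following holds:
$$\mathrm{(I)}\ \ P\ge4;\qquad\mathrm{(II)}\ \ P=3,\ Q\ge4,\ R\ge6;\qquad\mathrm{(III)}\ \ P=2,\ Q\ge6 .$$
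\end{prop}

\begin{proof}
We use Lemma~\ref{lemlattice}~c) throughout. By \eqref{eqrec}, a common divisor of $d_l$ and $d_{l+2}$ also divides $d_{l+4}$. If $P=3$, then $d_j=3$ for some $j$, so $3$ divides both $P_{j-1}$ and $P_j$. Thus $Q\ge4$ implies $R\ge6$. Three cases remain.

\smallskip
\emph{Case 1: $P=Q=3$.} Translate so that $(P_{-1},P_0,P_1)=(3,3,R)$. Then $N=15R+9$, $K_0=15$ and $K_2=K_4=4R+3$. As $9\nmid K_0$, we may assume $d_3=1$ after shifting $l$ by $3$. Then $d_2=d_4=d_0=3$, so $9$ divides $a_1=\br{2,4}$. From $3a_0\ge4R+3$ we get $a_1<12$, hence $a_1=9$. Lemma~\ref{lemflat} gives $n_0,n_2,n_4\ge3$, which violates its second inequality.

\smallskip
\emph{Case 2: $P=2$ and $Q\in\{3,4,5\}$.} Let $P_0=P_3=2$. One of $d_0,d_1$ and one of $d_3,d_4$ equal $2$. Up to translation and reflection, either $d_1=d_4=2$ or $d_1=d_3=2$.

If $d_1=d_4=2$, then $4$ divides $K_1=3P_1+2$. So $P_1=R\in\{6,10,\dots\}$, and $a_0,a_1\ge(3R+2)/2$. Since $N\le17R+10$, this forces $R=6$. But then $N\in\{72,92,112\}$, which is not a product of two integers that are at least $10$.

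If $d_1=d_3=2$, then $P_1$ and $P_2$ are even. By reflection let $P_1=4$ and $P_2=R$. Then
$$N=14R+8,\qquad K_1=14,\qquad K_3=3R+2,\qquad K_5=5R+4 .$$
We have $4\mid a_0=\br{1,3}$, and $2a_1\ge3R+2$ gives $a_0<10$. If $a_0=4$, then $n_1,n_3\ge4$. If $a_0=8$, the pairs $(y_1/2,y_3/2)$ form a subgroup of index $2$ in which neither coordinate is always even. So $y_1\equiv y_3\pmod4$, and $y_5=5y_3-y_1$ is divisible by $4$. Hence $n_1,n_3\ge2$ and $n_5\ge5$. Both possibilities contradict Lemma~\ref{lemflat}.

\smallskip
\emph{Case 3: $P=Q=2$.} Let $(P_{-1},P_0,P_1)=(2,2,R)$. Then $N=4(2R+1)$, $K_0=8$ and $K_2=K_4=3R+2$.

Suppose that $d_0=d_3=2$. Then $a_0$ and $a_1$ are even and at least $4$, so they lie in $\{6,10,14,\dots\}$. For each $j\in\Z$ there is $y\in Y$ with $(y_0,y_1)=(2,a_0/2+j)$, and \eqref{eqfour} gives $y_3-y_{-3}=8j$. As $Ea_0>a_0-2$, it is positive for $|j|\le(a_0-2)/4$. So $n_0\ge a_0/2$, and likewise $n_3\ge a_1/2$. Lemma~\ref{lemflat} leaves only $(a_0,a_1,R)=(6,6,4)$.

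Otherwise we may assume $d_3=1$. Then $d_2=d_4=d_0=2$, so $R$ is even and $4\mid a_1$. Lemma~\ref{lemlattice}~a) gives $a_0>R$, and $a_0\cdot a_1/4=2R+1$ then forces $a_1=4$. Now $n_0\ge R$ and $n_2,n_4\ge2$, so $R\le4$. Thus $(a_0,a_1,R)$ is $(5,4,2)$ or $(9,4,4)$.

In these three situations $Y$ consists of the solutions of \eqref{eqthree} with $(y_0,y_1)\in2\Z\times\Z$. This is also the lattice of the corresponding frieze in Table~\ref{tabsporadic}. It remains to see that $Y$ determines the rows. The linear form equal to $1$ on $y^k$ and $y^{k+1}$ is at least $1$ on every row, since all $c_k\ge2$. So the rows are exactly the positive elements that are not sums of two positive elements, ordered by $y_1/y_0$. Therefore $r$ and $f$ agree with those of the sporadic frieze, up to translation.
\end{proof}

\section{Large quiddity entries}\label{seclarge}

We now exclude (I), (II) and (III). In these cases \eqref{eqN} gives
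\begin{equation}\label{eqlarge}
N\ge112,\qquad N>19R,\qquad\text{and}\quad N\ge132\ \text{ in case (III)}.
\end{equation}
For $n=lh+ke_3$ put
$$\xi(n)=\frac{y^k_{l+3}-y^k_{l-3}}{a_ly_l^k}=E\,\frac{U(n)-U'(n)}{U(n)+U'(n)}\in(-1,1).$$
Reflection changes the sign of $\xi$. We will show that $f(n)=2$ whenever $\xi(n)$ is close to $0$, and that a $\theta$-orbit cannot pass this region without five consecutive $2$'s.

An \emph{edge} leaving $n=(l+1)h+ke_3$ is either the \emph{step} to $n'=n+\theta$ or the \emph{return} to $n'=n-h$. Its \emph{type} is $p=P_l$, so the types along any path repeat with period $3$. Its \emph{weight} is $\mu=f(n)f(n')$ for a step and $\mu=\infty$ for a return. Either $\mu=4$ or $\mu\ge6$. For a step, $\mu+p=y_l^ky_{l+1}^{k+1}$ is composite. Hence \emph{edges of type $3$ have weight at least $6$}.

\begin{lem}\label{lemmoebius}
Along an edge we have $\xi(n')=\varphi_{p,\mu}(\xi(n))$, where
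$$\varphi_{p,\mu}(t)=\frac{t+\eta}{1-\pi t},\qquad\pi=\frac p{p+2},\qquad(p+2)\eta=\frac4\mu\Bigl(p+1+\frac{p^2}N\Bigr)-p+\frac{4p}N .$$
For $t<1$ this map is increasing and convex in $t$, and decreasing in $\mu$.
\end{lem}

\begin{proof}
Let $n'=lh+k'e_3$. By \eqref{eqfour} and \eqref{eqrec},
$$2K_ly_{l+1}^{k'}=a_lf(n')\bigl(p+2+p\,\xi(n')\bigr),\qquad2K_{l+1}y_l^k=a_{l+1}f(n)\bigl(p+2-p\,\xi(n)\bigr).$$
For both kinds of edges, $y_l^ky_{l+1}^{k'}=f(n)f(n')(1+p/\mu)$. Multiplying and using \eqref{eqN}, we obtain
$$\bigl(p+2-p\,\xi(n)\bigr)\bigl(p+2+p\,\xi(n')\bigr)=4\Bigl(p+1+\frac{p^2}N\Bigr)\Bigl(1+\frac p\mu\Bigr),$$
which is the stated formula. The derivative of $\varphi_{p,\mu}$ is $(1+\pi\eta)/(1-\pi t)^2$, and $\eta>-\pi>-1$.
\end{proof}

We bound these maps by fixed maps $t\mapsto(t+\eta_0)/(1-\pi_0t)$, with the following pairs $(\pi_0,\eta_0)$:
$$
\renewcommand{\arraystretch}{1.25}
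\begin{array}{c|ccc|cc}
&A&B&Z&A^*&B^*\\ \hline
\text{(I), (II)}&(\frac23,\frac3{14})&(\frac23,-\frac1{14})&(\frac23,-\frac9{14})&&(\frac35,-0.034)\\
\text{(III)}&(\frac34,0.1825)&(\frac34,-0.12)&(\frac34,-0.727)&(\frac12,0.273)&(\frac12,0.021)
\end{array}
$$
Call a type \emph{special} if it is $2$ or $3$, and \emph{ordinary} otherwise. In case (I) all types are ordinary. In cases (II) and (III), exactly every third edge of a path is special.

\begin{lem}\label{lembounds}
Let $t<1$. For an ordinary type $p$, the numbers $\varphi_{p,4}(t)$, $\varphi_{p,6}(t)$, $\varphi_{p,\infty}(t)$ are at most $A(t)$, $B(t)$, $Z(t)$ respectively, provided that the product of $t$ with the bound is at most $\frac14$. For a special type $p$ we have $\varphi_{p,6}(t)\le B^*(t)$, and in case \textup{(III)} also $\varphi_{2,4}(t)\le A^*(t)$.
\end{lem}

\begin{proof}
For special types $\pi=\pi_0$, and \eqref{eqlarge} gives $\eta\le\eta_0$. For ordinary types $\pi\ge\pi_0$. If $t'$ is the proposed bound, then $\varphi_{p,\mu}(t)\le t'$ is equivalent to $\eta+\pi tt'\le\eta_0+\pi_0tt'$. So it suffices to show that $\eta+\pi/4\le\eta_0+\pi_0/4$. For $\mu=4,6,\infty$ the left side equals
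$$\frac{p+4}{p+2}\Bigl(\frac14+\frac pN\Bigr),\qquad\frac1{p+2}\Bigl(\frac{8-p}{12}+\frac{2p(p+6)}{3N}\Bigr),\qquad-\pi\Bigl(\frac34-\frac4N\Bigr).$$
The right side equals $\frac8{21}$, $\frac2{21}$, $-\frac{10}{21}$ in cases (I) and (II), and $0.37$, $0.0675$, $-0.5395$ in case (III). The third inequality follows from $\pi\ge\pi_0$ and \eqref{eqlarge}. For $p\ge7$ we use $p/N<1/19$, which bounds the first two expressions by $0.37$ and $0.06$. For $p=4,5,6$ we substitute $N=112$, and in case (III) we substitute $p=6$, $N=132$.
\end{proof}

Table~\ref{tabpaths} contains all the evaluations we need. In each line the maps of the word are applied from left to right to the starting value $t$, and each result is rounded up before the next map is applied. Every unstarred map is applied where the proviso of Lemma~\ref{lembounds} holds.

\begin{table}[ht]
\small
$$
\begin{array}{c|l|r|rrrrrr}
\text{case}&\text{word}&t&\multicolumn{6}{c}{\text{successive upper bounds}}\\ \hline
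\text{(I)}&BAZAAB&0&-.071&.137&-.556&-.249&-.029&-.098\\
&&.20&.149&.404&-.326&-.091&.117&.050\\
&BZAAAB&.20&.149&-.548&-.244&-.025&.187&.133\\
&&.36&.380&-.352&-.111&.097&.333&.337\\ \hline
\text{(II)}&B^*AZB^*AB&-.22&-.224&-.008&-.647&-.490&-.207&-.244\\
&&.22&.215&.502&-.211&-.217&-.002&-.073\\
&BB^*ZAB^*B&0&-.071&-.100&-.696&-.329&-.303&-.311\\
&&.22&.175&.158&-.541&-.240&-.239&-.267\\ \hline
\text{(III)}&B^*AAA^*ZB&-.44&-.343&-.127&.051&.333&-.525&-.462\\
&&-.10&-.075&.102&.309&.689&-.078&-.187\\
&B^*AZA^*AB&-.10&-.075&.102&-.676&-.301&-.096&-.201\\
&&.10&.128&.344&-.516&-.193&-.009&-.128\\
&B^*ZAA^*AB&.10&.128&-.662&-.320&-.040&.139&.022\\
&&.33&.421&-.447&-.198&.069&.266&.183\\
&BA^*ZAA^*B&0&-.120&.145&-.653&-.315&-.036&-.151\\
&&.33&.280&.644&-.160&.021&.298&.230\\ \hline\hline
\text{(I)}&BAAAB&-.36&-.347&-.107&.101&.339&.346&\\
\text{(II)}&B^*AAB^*&-.22&-.224&-.008&.206&.197&&\\
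\text{(III)}&B^*AAA^*B&-.44&-.343&-.127&.051&.333&.284&\\
&BA^*AAB^*&-.33&-.360&-.073&.104&.311&.394&\\
&BAA^*AB&-.33&-.360&-.139&.126&.341&.297&
\end{array}
$$
\caption{Bounds along closed paths (above the double line) and open paths (below it).}\label{tabpaths}
\end{table}

\begin{lem}\label{lembig}
Let $f(n)\ge3$. Then $|\xi(n)|$ exceeds $0.36$, $0.22$ and $0.33$ in cases \textup{(I)}, \textup{(II)} and \textup{(III)} respectively. In case \textup{(III)} it exceeds $0.44$ if $\xi(n)<0$ and the step leaving $n$ is special, or if $\xi(n)>0$ and the step entering $n$ is special.
\end{lem}

\begin{proof}
Since $r\theta=(6-r)h$, every path with $r$ steps and $6-r$ returns is closed. Take a word from the upper part of Table~\ref{tabpaths} whose starred letters are in the positions of the special edges of a path starting at $n$. As $3\le r\le5$, there is a closed path of length six at $n$ whose first and last edges are steps and which has a return in the position of $Z$. Its first and last edges have weight at least $6$, because $f(n)\ge3$.

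Let $H$ be the composite of the six maps $\varphi_{p,\mu}$ along this path, with $\mu$ lowered to $4$, $6$ or left at $\infty$ according as the letter is $A$, $B$ or $Z$, starred or not. The table lists two starting values $t_0<t_1$ for the word. All intermediate bounds are less than $1$, so $H$ is increasing and convex on $[t_0,t_1]$. The table also shows that $H(t_0)<t_0$ and $H(t_1)<t_1$. Hence $H(t)<t$ on the whole interval. If $\xi(n)$ belonged to it, Lemma~\ref{lemmoebius} would give $\xi(n)\le H(\xi(n))$. So $\xi(n)\notin[t_0,t_1]$.

In case (I) this excludes $[0,0.36]$. If the step leaving $n$ is special, it excludes $[-0.22,0.22]$ in case (II) and $[-0.44,0.33]$ in case (III). If neither step at $n$ is special, it excludes $[0,0.22]$ and $[0,0.33]$ respectively. Reflection exchanges the entering and leaving steps and gives the remaining assertions.
\end{proof}

\begin{prop}\label{proplarge}
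None of the cases \textup{(I)}, \textup{(II)}, \textup{(III)} occurs.
\end{prop}

\begin{proof}
Since $6r\theta=(6-r)\delta$, the function $\xi$ tends to $-E$ and $E$ at the two ends of a $\theta$-orbit. The orbit has no five consecutive $2$'s. So there are $n$ and $n'=n+j\theta$ with $1\le j\le5$ such that
$$f(n),f(n')\ge3,\qquad\xi(n)\le0<\xi(n'),$$
and $f=2$ at all points in between. The first and last steps from $n$ to $n'$ have weight at least $6$, and the others have weight $4$. We combine Lemma~\ref{lembig} with the lower part of Table~\ref{tabpaths}.

In case (I) we have $\xi(n)<-0.36$. Hence $\xi(n'-\theta)\le0.339$ and $\xi(n')\le0.346$.

In case (II) no step of weight $4$ is special, so $j\le4$. We have $B\le B^*$ at $-0.22$ and at $0.206$. Hence $\xi(n)<-0.22$ gives $\xi(n'-\theta)\le0.206$ and $\xi(n')\le0.197$.

In case (III) the three lines of the table correspond to the three possible positions of the first special step after $n$. If $j\le4$, they give $\xi(n'-\theta)\le0.126$, so $\xi(n')\le0.157$. If $j=5$, they give $\xi(n')\le0.394$ when the last step is special, and $\xi(n')\le0.297$ otherwise.

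Each of these bounds contradicts Lemma~\ref{lembig} at $n'$.
\end{proof}

\section{The classification}\label{secclassification}

\begin{thm}\label{thmmain}
Each of the types $\tE_6$, $\tE_7$, $\tE_8$ has exactly one $1$-free frieze up to cluster automorphisms. More precisely, the $1$-free friezes are the translates of the sporadic friezes in Table~\ref{tabsporadic}.
\end{thm}

\begin{proof}
The sporadic friezes are $1$-free by Example~\ref{exsporadic}, and so are their translates. By Lemma~\ref{lemtwos}~a) and Propositions~\ref{propsmall} and~\ref{proplarge}, there are no others.
\end{proof}

The passage to arbitrary friezes is the unitary extension of \cite{GM}. We need the known $1$-free friezes of the other types. There are none in types $A$ and $\widetilde A$ \cite{CC,GS}. Among the Dynkin types $D$ and $E$ there are only those listed in \cite{GM}, given the enumerations of \cite{FP,BFGST,Zh}. The friezes of type $\widetilde D$ correspond to ideal triangulations of a twice-punctured disc with a divisor of the valence chosen at each puncture \cite{FT}.

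\begin{cor}\label{corall}
The friezes of a cluster algebra of simply laced affine type are exactly the positive points obtained as follows. Choose a seed and give the value $1$ to some of its variables. On each connected component of the remaining quiver, place a frieze of the type of that component from this list:
\begin{enumerate}
\item the friezes of type $D_n$ attached to factorizations $n=ab$ with $a,b\ge2$;
\item the four $1$-free friezes of type $E_8$;
\item the $1$-free friezes of twice-punctured discs, of type $\widetilde D_n$;
\item the translates of the sporadic friezes of types $\tE_6$, $\tE_7$, $\tE_8$.
\end{enumerate}
\end{cor}

\begin{proof}
A full subquiver of a quiver in an affine mutation class is mutation equivalent to an acyclic quiver \cite{BMR}. Its mutation class is finite and has no arrows of multiplicity greater than $2$, so its components are of Dynkin or affine type \cite{BR}.

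Let $I$ be a set of vertices of a seed with value $1$. Mutations outside $I$ then have the same effect on values as mutations of the complementary subquiver. If that subquiver carries a frieze, mutate it until it is acyclic and apply Lemma~\ref{lemacyclic} with $\mathcal R=\Z$. So the construction yields friezes.

Conversely, given a frieze, choose a seed in which the set $I$ of variables with value $1$ is as large as possible. The complement carries a frieze, which is $1$-free by maximality. On each component it belongs to the list, by Theorem~\ref{thmmain} and the results quoted above.
\end{proof}

\begin{thebibliography}{BBGTY}

\bibitem[ARS]{ARS} I. Assem, C. Reutenauer, D. Smith, \emph{Friezes}, Adv. Math. 225 (2010), 3134--3165.

\bibitem[BKL]{BKL} M. Barot, D. Kussin, H. Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010), 4313--4330.

\bibitem[BBGTY]{BBGTY} K. Baur, L. Bittmann, E. Gunawan, G. Todorov, E. Y{\i}ld{\i}r{\i}m, \emph{Infinite friezes of affine type $D$}, preprint, 2024.

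\bibitem[BFGST]{BFGST} K. Baur, E. Faber, S. Gratz, K. Serhiyenko, G. Todorov, \emph{Friezes satisfying higher $\mathrm{SL}_k$-determinants}, with an appendix by M. Cuntz and P.-G. Plamondon, Algebra Number Theory 15 (2021), 29--68.

\bibitem[BFPTY]{BFPTY} K. Baur, A. Felikson, D. Prasad, P. Tumarkin, E. Y{\i}ld{\i}r{\i}m, \emph{Growth of infinite frieze patterns of affine type}, arXiv:2603.21157.

\bibitem[BFPT]{BFPT} K. Baur, K. Fellner, M. J. Parsons, M. Tschabold, \emph{Growth behaviour of periodic tame friezes}, Rev. Mat. Iberoam. 35 (2019), 575--606.

\bibitem[BPT]{BPT} K. Baur, M. J. Parsons, M. Tschabold, \emph{Infinite friezes}, European J. Combin. 54 (2016), 220--237.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[Bh]{Bh} M. Bhargava, \emph{Higher composition laws I}, Ann. of Math. 159 (2004), 217--250.

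\bibitem[BMR]{BMR} A. B. Buan, B. R. Marsh, I. Reiten, \emph{Cluster mutation via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

\bibitem[BR]{BR} A. B. Buan, I. Reiten, \emph{Acyclic quivers of finite mutation type}, Int. Math. Res. Not. (2006), Art. ID 12804.

\bibitem[CaCh]{CaCh} P. Caldero, F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006), 595--616.

\bibitem[CK]{CK} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.

\bibitem[CC]{CC} J. H. Conway, H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem[FT]{FT} A. Felikson, P. Tumarkin, \emph{Friezes from surfaces and Farey triangulation}, arXiv:2410.13511.

\bibitem[FP]{FP} B. Fontaine, P.-G. Plamondon, \emph{Counting friezes in type $D_n$}, J. Algebraic Combin. 44 (2016), 433--445.

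\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem[GK]{GK} Z. Greenberg, D. Kaufman, \emph{Cluster modular groups of affine and doubly extended cluster algebras}, arXiv:2107.10334.

\bibitem[GM]{GM} E. Gunawan, G. Muller, \emph{Superunitary regions of cluster algebras}, arXiv:2208.14521.

\bibitem[GS]{GS} E. Gunawan, R. Schiffler, \emph{Frieze vectors and unitary friezes}, arXiv:1806.00940.

\bibitem[KSSZ]{KSSZ} O. Karpenkov, I. Short, M. van Son, A. Zabolotskii, \emph{Classifying integer tilings and hypertilings}, arXiv:2601.21445.

\bibitem[Mu]{Mu} G. Muller, \emph{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA 10 (2014), 094.

\bibitem[PS]{PS} P.-G. Plamondon, S. Stella, \emph{On the growth of friezes via theta functions}, arXiv:2604.10365.

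\bibitem[Ts]{Ts} M. Tschabold, \emph{Arithmetic infinite friezes from punctured discs}, arXiv:1503.04352.

\bibitem[Za]{Za} D. Zagier, \emph{Zetafunktionen und quadratische K\"orper}, Springer, 1981.

\bibitem[Zh]{Zh} R. Zhang, \emph{Positive integral points on acyclic cluster varieties}, arXiv:2503.08800.

\end{thebibliography}

\end{document}
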